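\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\K{{\mathcal K}}
\def\C{{\mathcal C}}
\def\H{{\widetilde H}}
\def\e{{\varepsilon}}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title{Buchsbaumness of non-simplicial affine semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Buchsbaum property of an arbitrary positive affine semigroup ring in terms of the semigroup, which solves a problem of Bruns, Gubeladze and Trung. The criterion extends the Cohen--Macaulay criterion of Trung and Hoa. In dimension $d$ it involves at most $d-1$ generators at a time, and this number is optimal. We deduce that Buchsbaumness is independent of the field for $d\le 3$, whereas for $d=4$ it can hold in exactly a prescribed finite set of prime characteristics.
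\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a positive affine semigroup of rank $d\ge2$, with group $G$ and minimal generating set $A$. Let $R=K[S]$ be its semigroup ring over a field $K$, and let $\mm$ be the maximal monomial ideal. One calls $R$ Buchsbaum if $R_\mm$ is a Buchsbaum local ring \cite{SV}.

The Cohen--Macaulay property of $R$ is well understood. Let $F_1,\dots,F_m$ be the facets of the cone of $S$ and put
$$S_i=S-(S\cap F_i),\qquad S'=S_1\cap\dots\cap S_m,\qquad J(x)=\{i\mid x\notin S_i\}\quad (x\in G).$$
Let $\Delta$ be the simplicial complex of all $I\subseteq[m]=\{1,\dots,m\}$ with $\bigcap_{i\in I}F_i\ne\{0\}$, and let $\Delta_J$ be its induced subcomplex on a subset $J$. We set
$$\pi(x)=\Delta_{J(x)}\ \text{ if } x\notin S,\qquad \pi(x)=\emptyset\ \text{ if }x\in S.$$
Trung and Hoa \cite{TH} proved that $R$ is Cohen--Macaulay if and only if $S'=S$ and $\pi(x)$ is acyclic over $K$ whenever $J(x)$ is a non-empty proper subset of $[m]$.

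Bruns, Gubeladze and Trung pointed out that no similar description of Buchsbaumness had been found, and they asked for a criterion in terms of $S$ \cite[Problem 9]{BGT}. For simplicial semigroups the answer is due to Trung \cite{Tr}. It has been reformulated by means of Gr\"obner bases \cite{Ka}, Ap\'ery sets \cite{GR} and decompositions into monomial ideals \cite{BEN}; see also \cite{BC}. If $K[S']$ is Cohen--Macaulay, then $R$ is Buchsbaum if and only if $A+S'\subseteq S$; see \cite{Go} and \cite[Lemma 4.11]{TH}. For seminormal $S$, Buchsbaum implies Cohen--Macaulay \cite[Proposition 4.15]{BLR}. In all these cases a Buchsbaum ring has no local cohomology below degree $d$ other than $H^1_\mm(R)=K[S']/R$. In general several local cohomology modules are present, and one has to understand how they interact.

We shall see that this interaction is recorded by gluing together the complexes $\pi(y)$ at the corners of a lattice cube. For $\tau\subseteq A$ we abbreviate $x+\sum_{a\in\tau}a$ to $x+\tau$. For $\sigma\subseteq A$ we define the simplicial complex
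$$\pi(x,\sigma)=\{\tau\cup I\mid \tau\subseteq\sigma,\ I\in\pi(x+\tau)\}$$
on the disjoint union of $\sigma$ and $[m]$. It contains $\pi(x)$. All homology is reduced and has coefficients in $K$.
\smallskip

\noindent{\bf Theorem \ref{main}.} {\em The ring $K[S]$ is Buchsbaum if and only if $A+S'\subseteq S$ and the map
$$\H_j(\pi(x))\longrightarrow\H_j(\pi(x,\sigma))$$
is injective for all $x\in G$, $\sigma\subseteq A$ and $0\le j\le d-3$. It suffices to check this when $\sigma\neq\emptyset$ and both $\H_j(\pi(x))$ and $\H_{j+1-|\sigma|}(\pi(x+\sigma))$ are non-zero. In particular, only sets with $|\sigma|\le j+2\le d-1$ are needed.}
\smallskip

In dimension three the criterion can be stated without homology (Corollary \ref{three}). The proof rests on the surjectivity criterion for Buchsbaum rings \cite{SV} and on a complex that lifts the local cohomology formula of \cite{TH}; for the dualizing complex of $R$ see \cite{SS}. The reduction to small sets $\sigma$ is a multigraded form of the spectral sequence method of Miyazaki \cite{Mi1,Mi2}.

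One might hope for a simpler answer. We show, however, that every decreasing cube of induced subcomplexes of a polytopal sphere comes from an affine semigroup, apart from a harmless non-emptiness condition (Theorem \ref{realize}). As a result, for every $d\geq 3$ there is a non-Buchsbaum ring $K[S]$ that passes all tests with $|\sigma|<d-1$ (Example \ref{sharp}). In this example $K[S']$ is Buchsbaum and $\mm$ annihilates $H^i_\mm(K[S])$ for all $i<d$. The construction also determines how Buchsbaumness depends on the field.
\smallskip

\noindent{\bf Theorem \ref{char}.} {\em Let $P(S)$ be the set of characteristics over which $K[S]$ is Buchsbaum. Then $P(S)$ is a finite set of primes or the complement of such a set, and all these sets occur. Every finite set of primes occurs for $d=4$. For $d\le3$, Buchsbaumness does not depend on the field.}
\smallskip

Thus an affine semigroup ring can be Buchsbaum in characteristic $p$ without being Buchsbaum in characteristic zero. By the criterion of Trung and Hoa, this cannot happen for the Cohen--Macaulay property.

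\section{Local cohomology}

We keep the above notation. Let $C$ be the cone of $S$, and let $\ell_i$ be a linear form that is non-negative on $C$ and defines $F_i$. We write $t^x$ for the monomial of $x\in G$. The normalization $K[C\cap G]$ is a finite $R$-module, so there is $c\in S$ with $c+(C\cap G)\subseteq S$. Since $S'\subseteq C\cap G$, the ring $K[S']$ is also a finite $R$-module.

We distinguish the void complex $\emptyset$, whose reduced homology is zero, from the complex $\{\emptyset\}$, for which $\H_{-1}=K$. Thus
\begin{equation}\label{minus}
\H_{-1}(\pi(x))\ne0\iff x\in S'\setminus S.
\end{equation}
Note that $\pi(x+a)\subseteq\pi(x)$ for all $a\in S$.

\begin{lem}\label{limit}
Let $a\in S\setminus\{0\}$ and $I(a)=\{i\mid\ell_i(a)=0\}$. Then $I(a)\in\Delta$, and for each $x\in G$ we have $J(x+na)=J(x)\cap I(a)$ for $n\gg0$.
\end{lem}

\begin{proof}
The first assertion is clear. Choose $f\in S$ in the relative interior of $F_i$. If $y\in G$ and $\ell_i(y)\ge\ell_i(c)$, then $y-c+nf\in C$ for $n\gg0$, whence $y\in S_i$. So $x+na\in S_i$ for $n\gg0$ if $\ell_i(a)>0$. If $\ell_i(a)=0$, then $S_i$ is stable under translation by $\pm a$.
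\end{proof}

The next lemma is standard. It allows us to assume that $K[S']/R$ has finite length.

\begin{lem}\label{finite}
If $R$ is Buchsbaum, then $A+S'\subseteq S$. If $A+S'\subseteq S$, then $S'\setminus S$ is finite.
\end{lem}

\begin{proof}
Put $M=K[S']/R$. The condition $A+S'\subseteq S$ means that $\mm M=0$. Since $M$ is finitely generated, this gives the second assertion.

Let $R$ be Buchsbaum. Then $R_\pp$ is Cohen--Macaulay for all primes $\pp\subsetneq\mm$, and $\mm H^i_\mm(R)=0$ for $i<d$ \cite[Chapter I]{SV}. Let $\pp$ be an associated prime of $M$. It is $G$-graded, so it corresponds to a face of $C$. Its height is at least two, because $S'\subseteq S_i$ for all $i$. As $K[S']$ is torsion-free, the non-zero module $H^0_\pp(M_\pp)$ embeds into $H^1_\pp(R_\pp)$. Hence $R_\pp$ is not Cohen--Macaulay, and $\pp=\mm$. Therefore $M=H^0_\mm(M)$ embeds into $H^1_\mm(R)$ and is annihilated by $\mm$.
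\end{proof}

Define $G$-graded $R$-modules
$$D_\emptyset=K[G]/R,\qquad D_I=K[G]\Big/\sum_{i\in I}K[S_i]\quad(\emptyset\ne I\in\Delta).$$
Let $D^q$ be the direct sum of the $D_I$ with $|I|=q-1$. The natural surjections $D_I\to D_{I\cup\{i\}}$, with the usual signs, make $D$ a complex concentrated in degrees $\ge 1$. The component $(D_I)_x$ is $K$ if $I\in\pi(x)$ and is zero otherwise. So $D_x$ is a shift of the augmented cochain complex of $\pi(x)$, and
\begin{equation}\label{HD}
H^q(D)_x=\H^{q-2}(\pi(x)).
\end{equation}
Multiplication by $t^a$ is the restriction of cochains from $\pi(x)$ to $\pi(x+a)$.

For $\sigma\subseteq A$ let $\K(\sigma)=\bigoplus_{\tau\subseteq\sigma}Re_\tau$ be the Koszul cochain complex of the monomials $t^a$, $a\in\sigma$. Its differential is exterior multiplication by $\sum_{a\in\sigma} t^ae_a$, and $e_\tau$ has multidegree $-\sum_{a\in\tau}a$. Projection onto the summand of $e_\emptyset$ gives maps
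$$\e^q_\sigma\colon H^q(\K(\sigma)\otimes_R D)\longrightarrow H^q(D).$$
We have $(\K(\sigma)\otimes D)_x=\bigoplus_{\tau\subseteq\sigma}e_\tau\otimes D_{x+\tau}$. This is the shifted augmented cochain complex of $\pi(x,\sigma)$, with the vertices in $\sigma$ ordered first. In multidegree $x$, the map $\e^q_\sigma$ is the restriction $\H^{q-2}(\pi(x,\sigma))\to\H^{q-2}(\pi(x))$. Dualizing, we obtain
\begin{equation}\label{dual}
(\e^{j+2}_\sigma)_x\text{ is surjective}\iff\H_j(\pi(x))\to\H_j(\pi(x,\sigma))\text{ is injective}.
\end{equation}

We shall use the surjectivity criterion \cite[Theorem I.2.15]{SV}. It says that $R$ is Buchsbaum if and only if the canonical maps
$$\lambda^q\colon H^q(\K(A))\longrightarrow H^q_\mm(R)$$
are surjective for all $q<d$. Both modules are $\mm$-torsion, so they are not changed by localization at $\mm$. The isomorphism in the following proposition goes back to \cite{TH}. We also need its compatibility with $\lambda^q$.

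\begin{prop}\label{compare}
Assume that $S'\setminus S$ is finite. Then $H^q_\mm(R)\cong H^q(D)$ as $G$-graded modules, and $\lambda^q$ is surjective if and only if $\e_A^q$ is surjective.
\end{prop}

\begin{proof}
Let $L$ be the complex
$$0\to R\to K[G]\to D^2\to D^3\to\cdots,$$
with $R$ in degree zero. The natural map $L\to D$ is a quasi-isomorphism, so we may replace $D$ by $L$. Let $\C$ be the \v Cech complex of the monomials $t^a$, $a\in A$. The map $\lambda^q$ is induced by the canonical map $\iota\colon\K(A)\to\C$. The projections of $L$, $\K(A)$ and $\C$ onto their degree zero term $R$ give a commutative diagram
$$\begin{CD}
\K(A) @<<< \K(A)\otimes L @>>> L\\
@V{\iota}VV @V{\iota\otimes1}VV @|\\
\C @<<< \C\otimes L @>>> L.
\end{CD}$$
It is enough to show that the two arrows pointing left and the lower right arrow are quasi-isomorphisms.

Let $\emptyset\neq I\in\Delta$. The non-zero face $\bigcap_{i\in I}F_i$ contains some $a\in A$, and $t^a$ acts bijectively on $D_I$. Every $t^a$ acts bijectively on $K[G]$. Hence $\K(A)\otimes L^q$ and $\C\otimes L^q$ are exact for $q\ge1$. This settles the arrows pointing left.

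For the lower right arrow we show that the localization of $D$ at $t^a$ is exact for every $a\in A$. Its component of multidegree $x$ is the direct limit of the complexes $D_{x+na}$. If $J(x)\cap I(a)\ne\emptyset$, then by Lemma \ref{limit}, $\pi(x+na)$ is the full simplex on this set for $n\gg0$. Otherwise $x+na\in S'$ for $n\gg0$. Since $S'\setminus S$ is finite, $\pi(x+na)$ is then void for $n\gg0$. In both cases the limit is exact.
\end{proof}

\section{Buchsbaumness}

The following lemma shows that a failure of surjectivity can be detected on a small set of generators, at a place where two cohomology groups are non-zero.

\begin{lem}\label{small}
Let $B\subseteq A$, and suppose that $\e_B^q$ is not surjective for some $q<d$. Then there are $q<d$, $x\in G$ and $\emptyset\ne\sigma\subseteq B$ such that $(\e^q_\sigma)_x$ is not surjective and
$$H^q(D)_x\ne0,\qquad H^{q+1-|\sigma|}(D)_{x+\sigma}\ne0.$$
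\end{lem}

\begin{proof}
For $\sigma\subseteq B$, filter $\K(\sigma)\otimes D$ by the cardinality of $\tau$. This gives a $G$-graded spectral sequence with
$$E_1^{p,q}(\sigma)=\bigoplus_{\tau\subseteq\sigma,\ |\tau|=p}e_\tau\otimes H^q(D),\qquad
\partial_r\colon E_r^{p,q}(\sigma)\to E_r^{p+r,q-r+1}(\sigma).$$
The image of $\e^q_\sigma$ is $E_\infty^{0,q}(\sigma)$. Exterior multiplication by $e_\tau$ acts on the spectral sequence and commutes with the differentials up to sign. Setting $e_a=0$ for $a\notin\sigma$ defines a morphism $E(B)\to E(\sigma)$, which is the identity on $E_1^{0,q}$.

By assumption there is a least $r\ge1$ such that $\partial_r$ is non-zero on $E_r^{0,q}(B)$ for some $q<d$. Using the morphism $E(B)\to E(\sigma)$, we see that $\partial_s$ vanishes on $E_s^{0,q}(\sigma)$ for all $s<r$, $q<d$ and $\sigma\subseteq B$.

We claim that $\partial_s$ vanishes on $E_s^{p,q}(\sigma)$ for all $s<r$, $q<d$ and all $p$. Indeed, by induction on $s$, the module $E_s^{p,q}(\sigma)$ is a quotient of $E_1^{p,q}(\sigma)$. It is therefore the sum of the submodules $e_\tau E_s^{0,q}(\sigma)$ with $|\tau|=p$, and $\partial_s$ vanishes on each of them.

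Let $q<d$. A differential that ends at the position $(r,q-r+1)$ starts in total degree $q$, and hence in a row of index less than $d$. The position itself also lies in such a row. So the claim yields
\begin{equation}\label{page}
E_r^{r,q-r+1}(\sigma)=E_1^{r,q-r+1}(\sigma)\qquad\text{for all }\sigma\subseteq B.
\end{equation}

Now choose $q<d$, $x\in G$ and $\xi\in H^q(D)_x$ with $\partial_r\xi\ne0$ in $E(B)$. By \eqref{page} there is a unique expression
$$\partial_r\xi=\sum_{\sigma\subseteq B,\ |\sigma|=r}e_\sigma\otimes\xi_\sigma,\qquad\xi_\sigma\in H^{q-r+1}(D)_{x+\sigma}.$$
Pick $\sigma$ with $\xi_\sigma\ne0$. In $E(\sigma)$ we have $\partial_r\xi=e_\sigma\otimes\xi_\sigma$, and this is non-zero by \eqref{page}. Thus $\xi$ is not in the image of $\e_\sigma^q$.
\end{proof}

Consider triples $(x,\sigma,j)$ with $x\in G$, $\sigma\subseteq A$ and $0\le j\le d-3$. We say that such a triple is {\em injective} if $\H_j(\pi(x))\to\H_j(\pi(x,\sigma))$ is injective. We call it {\em critical} if $\sigma\ne\emptyset$ and
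$$\H_j(\pi(x))\ne0,\qquad\H_{j+1-|\sigma|}(\pi(x+\sigma))\ne0.$$
A critical triple satisfies $|\sigma|\le j+2\le d-1$.

\begin{thm}\label{main}
Let $S$ be a positive affine semigroup of rank $d\ge2$. The following conditions are equivalent:
\begin{enumerate}[\indent\rm(1)]
\item $K[S]$ is a Buchsbaum ring.
\item $A+S'\subseteq S$ and every triple is injective.
\item $A+S'\subseteq S$ and every critical triple is injective.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Lemma \ref{finite}, $A+S'\subseteq S$ and $S'\setminus S$ is finite. By the surjectivity criterion and Proposition \ref{compare}, $\e_A^q$ is surjective for $q<d$. This map factors through $\e_\sigma^q$ for every $\sigma\subseteq A$. So $\e^q_\sigma$ is surjective, and (2) follows from \eqref{dual}.

Clearly (2) implies (3).

Assume (3), and suppose that $K[S]$ is not Buchsbaum. By Lemma \ref{finite} and Proposition \ref{compare}, $\e_A^q$ is not surjective for some $q<d$. Choose $q,x,\sigma$ as in Lemma \ref{small}. Since $D$ is concentrated in positive degrees, $q\ge|\sigma|\geq 1$. If $q=1$, then $\sigma=\{a\}$, and both $x$ and $x+a$ belong to $S'\setminus S$ by \eqref{minus} and \eqref{HD}. This contradicts $A+S'\subseteq S$. If $q\ge2$, then $(x,\sigma,q-2)$ is a critical triple that is not injective, which contradicts (3).
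\end{proof}

\begin{rem}\label{remarks}~
\begin{enumerate}
\item The complex $\pi(x,\{a\})$ is the mapping cone of the inclusion $\pi(x+a)\subseteq\pi(x)$. So, given $A+S'\subseteq S$, the triples with $|\sigma|=1$ are all injective if and only if $\mm H^q_\mm(R)=0$ for $q<d$. Rings with this property are called quasi-Buchsbaum.
\item Assume $A+S'\subseteq S$. The last part of the proof, applied to a subset $B$ of $A$, shows the following. If some triple $(y,B,i)$ is not injective, then some critical triple $(x,\sigma,j)$ with $\sigma\subseteq B$ is not injective.
\item If there are no critical triples, the criterion reduces to $A+S'\subseteq S$. This happens when $S$ is simplicial. Indeed, $\Delta$ is then the boundary of a simplex, and each $\Delta_J$ with $J\neq\emptyset$ is a simplex or a $(d-2)$-sphere.
\end{enumerate}
\end{rem}

For $d=3$ the complex $\Delta$ is a polygon, and the criterion takes an elementary form.

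\begin{cor}\label{three}
Let $d=3$. Then $K[S]$ is Buchsbaum if and only if the following conditions hold for all $x\in G$ and $a,b\in A$:
\begin{enumerate}[\indent\rm(1)]
\item $A+S'\subseteq S$.
\item The set $J(x+a)$ meets at most one connected component of $\pi(x)$.
\item If $J(x+a)$ and $J(x+b)$ meet different connected components of $\pi(x)$, then $x+a+b\in S$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main} we only have to consider $j=0$ and $|\sigma|\le2$. Such a triple is injective if and only if no path in $\pi(x,\sigma)$ joins two different components of $\pi(x)$. A vertex $a\in\sigma$ is adjacent to exactly those vertices of $\pi(x)$ that lie in $J(x+a)$. So (2) expresses injectivity for $|\sigma|=1$. Two vertices $a,b\in\sigma$ are adjacent if and only if $x+a+b\notin S$. Given (2), condition (3) therefore expresses injectivity for $|\sigma|=2$.
\end{proof}

\section{Realization and dependence on the field}

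In this section we construct semigroups with prescribed complexes $\pi(x)$. The idea is to put all the relevant lattice points on one line through the interior of the cone, where they can be controlled by numerical semigroups.

\begin{thm}\label{realize}
Let $\Delta$ be the boundary complex of a simplicial polytope $Q$ of dimension $d-1\ge2$, with vertex set $[m]$. Let $k\ge1$, and let $J_\tau\subseteq[m]$, $\tau\subseteq[k]$, be sets such that $J_\tau\subseteq J_\rho$ for $\rho\subseteq\tau$ and $J_\tau\ne\emptyset$ for $\tau\ne[k]$. Then there are a positive affine semigroup $S$ of rank $d$ whose associated complex is $\Delta$, a point $x\in G$ and elements $a_1,\dots,a_k\in A$ with the following properties, where $x_\tau=x+\sum_{j\in\tau}a_j$.
\begin{enumerate}[\indent\rm(1)]
\item The points $x_\tau$ are distinct, and $\pi(x_\tau)=\Delta_{J_\tau}$ for all $\tau\subseteq[k]$.
\item For all other $y\in G$ we have $\H_j(\pi(y))=0$ for $j\le d-3$, over every field.
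\item If $x_\rho+\sigma=x_\tau$ with $\sigma\subseteq A$, then $\rho\subseteq\tau$ and $\sigma=\{a_j\mid j\in\tau\setminus\rho\}$.
\item $A+S'\subseteq S$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose an even integer $w>k2^{k+1}$. Put $\alpha_j=w+2^j$ for $j\in[k]$ and $\alpha_\tau=\sum_{j\in\tau}\alpha_j$. Let $H$ be the monoid generated by $\alpha_1,\dots,\alpha_k$. Each $\alpha_\tau$ has only one expression as a sum of these generators. In fact, the size of $w$ forces the number of summands to be $|\tau|$. A number with $|\tau|$ non-zero binary digits is a sum of $|\tau|$ powers of $2$ in only one way.

Fix an odd integer $b>\alpha_{[k]}$. For $i\in[m]$ set
$$N_i=H\ \cup\ \big((b+H)\setminus\{b+\alpha_\tau\mid i\in J_\tau\}\big)\ \cup\ \{n\in\ZZ\mid n\ge2b\}.$$
The numbers $b+\alpha_\tau$ are odd and less than $2b$. Hence $b+\alpha_\tau\notin N_i$ if and only if $i\in J_\tau$. Every other integer lies in all of the $N_i$ or in none of them.

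Each $N_i$ is closed under addition. A sum of two elements $\ge b$ is at least $2b$, so we only need to consider $h+(b+h')$ with $h,h'\in H$ and $b+h'\in N_i$. If this sum equals $b+\alpha_\tau$, then $h'=\alpha_\rho$ for some $\rho\subseteq\tau$. Then $i\notin J_\rho$, and so $i\notin J_\tau$, as required.

Since $Q$ is simplicial, we may perturb and rescale it so that its vertices $v_1,\dots,v_m$ lie in $2b\,\ZZ^{d-1}$ and any $d$ of them are affinely independent. For $y=(y_0,y')\in\RR\times\RR^{d-1}$ put
$$\ell_i(y)=y_0+\langle y',v_i\rangle,\qquad C=\{y\mid\ell_i(y)\ge0\text{ for all }i\}.$$
The cone $C$ is dual to the cone over $Q$. So it is pointed and $d$-dimensional, its facets are defined by the $\ell_i$, and its associated complex is $\Delta$. For $y\in\ZZ^d$ all values $\ell_i(y)$ are congruent modulo $2b$. In particular,
\begin{equation}\label{axis}
y\in\ZZ^d,\quad 0\le\ell_i(y)<2b\text{ for all }i\quad\Longrightarrow\quad y'=0.
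\end{equation}
Define $x=(b,0)$, $a_j=(\alpha_j,0)$, $u=x_{[k]}$ and
$$T=\{y\in\ZZ^d\mid\ell_i(y)\in N_i\text{ for all }i\},\qquad S=T\setminus\{u\}.$$
Note that $u\in T$ only if $J_{[k]}=\emptyset$.

The point $u$ is not a sum of two non-zero elements of $T$. By \eqref{axis}, such summands would have the form $(n,0)$ and $(n',0)$, say with $n$ odd and $n'$ even. Then $n\in b+H$ and $n'\in H\setminus\{0\}$. So $n=b+\alpha_\rho$ with $\rho\ne[k]$, which is impossible because $J_\rho\ne\emptyset$. It follows that $S$ is a monoid and that $(S\setminus\{0\})+T\subseteq S$.

The monoid $S$ lies between $\{2by\mid y\in C\cap\ZZ^d\}$ and $C\cap\ZZ^d$. The ring of the latter monoid is a finite module over the ring of the former. Hence $S$ is finitely generated and has cone $C$. Its group is $\ZZ^d$, since $S$ contains every lattice point with $\ell_i(y)\ge2b$ for all $i$. By adding large multiples of an element of $S$ in the relative interior of $F_i$, we find
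$$S_i=\{y\in\ZZ^d\mid\ell_i(y)\in N_i\}.$$
Therefore $S'=T$ and $J(x_\tau)=J_\tau$. No $x_\tau$ belongs to $S$. This proves (1) and (4).

By \eqref{axis}, if a sum of elements of $S$ equals $(n,0)$ with $n<b$, then every summand lies in $H\times\{0\}$. Together with the unique expression of the numbers $\alpha_\tau$, this shows that $a_j\in A$ and proves (3).

It remains to prove (2). Let $y$ be different from all $x_\tau$. If $J(y)=\emptyset$, then $y\in S$ and $\pi(y)$ is void. If $J(y)=[m]$, then $\pi(y)$ is a $(d-2)$-sphere. In the remaining case we have $y'\ne0$, and we show that $\pi(y)$ is contractible.

Let $n$ be the residue of $y_0$ modulo $2b$, with $0\le n<2b$. If $\ell_i(y)<n$, then $\ell_i(y)<0$ and $i\in J(y)$. If $\ell_i(y)>n$, then $\ell_i(y)\ge2b$ and $i\notin J(y)$. The vertices $v_i$ with $\ell_i(y)=n$ lie on a hyperplane, so they are affinely independent. A small perturbation of the affine function $v\mapsto y_0-n+\langle y',v\rangle$ therefore gives an affine function $f$ with $f(v_i)<0$ for $i\in J(y)$ and $f(v_i)>0$ for $i\notin J(y)$. The set $\partial Q\cap\{f<0\}$ is an open cell. Moving linearly within each simplex, we can deformation retract it onto $\Delta_{J(y)}=\pi(y)$.
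\end{proof}

For these semigroups, Theorem \ref{main} involves only the given cube of complexes. Our first application shows that the bound $|\sigma|\le d-1$ cannot be lowered.

\begin{ex}\label{sharp}
Let $2\le k\le d-1$. Let $\Delta$ be the join of the boundary of the simplex on $[k]$ with the boundary of a simplex on $d-k+1$ further vertices. This is the boundary complex of a direct sum of two simplices. Apply Theorem \ref{realize} with $J_\tau=[k]\setminus\tau$.

Then $\pi(x)$ is a $(k-2)$-sphere, $\pi(x_{[k]})=\{\emptyset\}$, and the other complexes $\pi(x_\tau)$ are simplices. By Proposition \ref{compare}, the only non-zero local cohomology modules of $K[S]$ below degree $d$ are $H^1_\mm\cong K$ and $H^k_\mm\cong K$. In particular, $K[S]$ is quasi-Buchsbaum.

The only critical triple is $(x,\sigma,k-2)$ with $\sigma=\{a_1,\dots,a_k\}$. Regard $a_j$ as the antipode of the vertex $j$. Then $\pi(x,\sigma)$ is the boundary of the $k$-dimensional cross-polytope with the open facet $[k]$ removed. It is contractible, so the triple is not injective. Hence $K[S]$ is not Buchsbaum over any field. By Remark \ref{remarks}(2), all triples involving fewer than $k$ generators are injective.

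The semigroup $S'=S\cup\{x_{[k]}\}$ has the same sets $S_i$ as $S$ and has no critical triples. So $K[S']$ is Buchsbaum.
\end{ex}

In the next example, Buchsbaumness is decided by a winding number.

\begin{ex}\label{spiral}
Let $n\ge1$. Triangulate an annulus with the vertices $(r,h)$, $r\in\ZZ/3$, $0\le h\le3n$, and the triangles
$$\{(r,h),(r+1,h),(r+1,h+1)\},\qquad\{(r,h),(r,h+1),(r+1,h+1)\}$$
for $0\le h<3n$. Coning off the two boundary circles with two new vertices gives a triangulated $2$-sphere $\Delta$. By Steinitz's theorem \cite[Theorem 4.1]{Zi}, it is the boundary of a simplicial $3$-polytope.

Let $p=(0,0)$ and $q=(0,3n)$. Apply Theorem \ref{realize} with $d=4$ and $k=2$, where $J_\emptyset$ is the vertex set of the annulus and
\begin{align*}
J_{\{1\}}&=\{(0,h)\mid0\le h\le3n\},\\
J_{\{2\}}&=\{(h\bmod3,h)\mid0\le h\le3n\},\\
J_{\{1,2\}}&=\{p,q\}.
\end{align*}
The four induced subcomplexes are the annulus, a straight path $\gamma_1$ from $p$ to $q$, a path $\gamma_2$ from $p$ to $q$ that winds $n$ times around the annulus, and two isolated points. Hence $S'=S$, and over every field
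$$H^1_\mm(K[S])=0,\qquad H^2_\mm(K[S])\cong H^3_\mm(K[S])\cong K.$$

The only critical triple is $(x,\sigma,1)$ with $\sigma=\{a_1,a_2\}$. To obtain $\pi(x,\sigma)$ from the annulus, we first attach the cones $a_1*\gamma_1$ and $a_2*\gamma_2$. This does not change the homotopy type. We then attach the triangles $\{a_1,a_2,p\}$ and $\{a_1,a_2,q\}$. They form a disc whose boundary is homologous, up to sign, to the cycle $\gamma_1-\gamma_2$. So the map $\H_1(\pi(x))\to\H_1(\pi(x,\sigma))$ is the quotient map $K\to K/nK$. By Theorem \ref{main}, $K[S]$ is Buchsbaum if and only if $n=0$ in $K$.
\end{ex}

We can now describe the dependence on the field completely. Complements are taken in the set consisting of $0$ and all primes.

\begin{thm}\label{char}
Buchsbaumness of $K[S]$ depends only on $S$ and $\chara K$. Let $P(S)$ be the set of characteristics for which it holds.
\begin{enumerate}[\indent\rm(1)]
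\item $P(S)$ is a finite set of primes or the complement of such a set.
\item If $d\le3$, then $P(S)$ is empty or contains all characteristics.
\item Every finite set of primes equals $P(S)$ for some $S$ of rank $4$.
\item The complement of every finite set of primes equals $P(S)$ for some $S$.
\end{enumerate}
\end{thm}

\begin{proof}
All complexes $\pi(x)$ and $\pi(x,\sigma)$ have their vertices in the finite set $A\sqcup[m]$. So Theorem \ref{main}(2) involves only finitely many different pairs of complexes. Injectivity for such a pair is a condition on the ranks over $K$ of finitely many integer matrices. These ranks depend only on $\chara K$, and for all but finitely many primes they agree with the ranks in characteristic zero. This gives the first assertion and (1).

Statement (2) follows from Corollary \ref{three} if $d=3$. If $d=2$ there are no triples, and the criterion is $A+S'\subseteq S$.

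Let $n$ be the product of a given finite set of primes. Example \ref{spiral} proves (3).

For (4), let $\Gamma$ be a triangulation of the space obtained by attaching a disc to a circle along a map of degree $n$. Embed $\Gamma$ in the boundary of a simplex of dimension at least $3$. Let $\Delta$ be the barycentric subdivision of that boundary. It is the boundary complex of a simplicial polytope, and the subdivision of $\Gamma$ is an induced subcomplex $\Delta_J$. Apply Theorem \ref{realize} with $k=1$ and $J_\emptyset=J_{\{1\}}=J$.

If $n\ne0$ in $K$, then $\Gamma$ is acyclic over $K$. So there are no critical triples, and $K[S]$ is Buchsbaum. If $n=0$ in $K$, then $\H_1(\pi(x))\ne0$, while $\pi(x,\{a_1\})$ is a cone. Hence $K[S]$ is not Buchsbaum.
\end{proof}

\end{document}
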